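\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ft}{\mathcal F_{3,3,3,3}}
\newcommand{\Ff}{\mathcal F_{4,3,1}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Or}{\operatorname{O}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Four cusps on an Enriques surface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rams and Sch\"utt proved that the Enriques surfaces containing four disjoint
A$_2$-configurations form two irreducible two-dimensional families, and that
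the complements of these configurations have three possible fundamental groups.
We give a short proof of both results. It starts from the nef cone in the
rank-two lattice orthogonal to the configurations.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the two main theorems of Rams and Sch\"utt
\cite{RS} on Enriques surfaces with four disjoint A$_2$-configurations of smooth
rational curves (four \emph{cusps}, for short).

Let $\Ft$ consist of the Enriques surfaces that have an elliptic fibration with
four fibres of type $I_3$. Let $\Ff$ consist of those that have an elliptic
fibration with singular fibres $IV^*,I_3,I_1$ or $IV^*,IV$. Fibres of type $I_k$
are allowed to be multiple. These are the families of \cite{RS}, since each of
the three lists of fibres determines the Jacobian \cite{MP}.

\begin{thm}\label{thm:families}
An Enriques surface contains four cusps if and only if it belongs to $\Ft$ or
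$\Ff$. These two families are distinct, irreducible and of dimension two.
\end{thm}

In precise terms, their closures in the moduli space are two different
irreducible surfaces, and each family contains a dense Zariski open subset of
its closure. The second theorem concerns the complement of the cusps.

\begin{thm}\label{thm:groups}
The groups that occur as $\pi_1(S\setminus\cA)$, for a set $\cA$ of four cusps
on an Enriques surface $S$, are exactly
\[
\ZZ/6\ZZ,\qquad (\ZZ/3\ZZ)^{2}\times\ZZ/2\ZZ,\qquad S_3\times\ZZ/3\ZZ .
\]
\end{thm}

Theorem \ref{thm:precise} and Remark \ref{rem:reflections} say which group occurs
where. They include the refined statement \cite[Thm.~4.3]{RS}.

The study of these groups goes back to Keum and Zhang \cite{KZ}, whose treatment
of four cusps was corrected and completed in \cite{RS}. Both papers choose an
isotropic class orthogonal to the cusps and make it nef by Picard--Lefschetz
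reflections. The eight curves must then be followed through the reflections, and
fibres of type $II^*$ must be excluded by a non-effectivity lemma, later
generalized in \cite{Sch}. The groups are identified by counting $3$-divisible
sets on $S$ and on its K3 cover, using the classification for open K3 surfaces in
\cite{KZ}. Shimada \cite{Shi} subsequently classified all ADE-configurations on
Enriques surfaces by computer, up to a lattice-theoretic equivalence. He finds
three classes for four cusps, but does not derive the fundamental groups from
them.

Our starting point is that there are only \emph{two} isotropic rays orthogonal to
the cusps, and that it pays to look at both. Either one of them is nef, or the
two curves preventing this form a fibre together with one of the given curves.
So, after exchanging at most one curve, the cusps lie in the fibres of an
elliptic fibration (Proposition \ref{prop:key}). The fundamental group can be
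read off from this fibration. The group in turn determines a sublattice of the
period lattice, and this gives irreducibility with no separate discussion of
degenerate fibrations.

Section \ref{s:prelim} collects the general facts that we use. The fibrations are
found in Section \ref{s:fib}. Theorem \ref{thm:groups} is proved in Section
\ref{s:groups}, and Theorem \ref{thm:families} in Section \ref{s:moduli}. Only the
last section needs the period map. No result of \cite{KZ}, \cite{RS} or
\cite{Shi} is assumed; arguments adapted from earlier work are credited where
they occur.

\medskip
\noindent
{\it Convention:} We work over $\CC$. Root lattices are negative definite, and a
root is a vector of square $-2$. We write $U$ for the hyperbolic plane, $L(k)$ for
the lattice $L$ with its form multiplied by $k$, and $q_L$ for the discriminant
form on $A_L=L^\vee/L$.

\section{Preliminaries}\label{s:prelim}

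\subsection{Enriques surfaces and elliptic fibrations}\label{ss:basics}

The following facts are standard; see \cite[Ch.~V, VIII]{BHPV} and
\cite[Ch.~I]{FM}. An Enriques surface $S$ has Euler number $12$, fundamental group
$\ZZ/2\ZZ$, and $\Num(S)\cong U+E_8$. An irreducible curve of negative square on
$S$ is a smooth rational $(-2)$-curve.

An elliptic fibration $S\to\PP^1$ has exactly two multiple fibres. Both are
double and of type $I_k$ with $k\geq 0$. Their supports, the \emph{half-pencils},
define a primitive nef isotropic class $H\in\Num(S)$, and every such class arises
in this way. A divisor of Kodaira type is a fibre or a half-pencil of some
elliptic fibration. In particular,
\begin{equation}\label{eq:even}
\text{a divisor of type $IV^*$ has even intersection number with every curve.}
\end{equation}

The monodromy around a fibre of type $I_k$, multiple or not, is conjugate to
$\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$. The monodromy $\tau$
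around a fibre of type $IV^*$ has order three, so $\det(\tau-1)=3$.

Logarithmic transformations of order two in two smooth fibres turn a rational
elliptic surface with section into an Enriques surface with the same singular
fibres. Applied to the Hesse pencil and to $y^2+xy+ty=x^3$, this shows that $\Ft$
and $\Ff$ are not empty.

\subsection{The lattice of four cusps}

Let $\cA=\{F_1',F_1'',\dots,F_4',F_4''\}$ be a set of four cusps on $S$. Thus $\cA$
consists of eight smooth rational curves with $F_j'.F_j''=1$ and no other
intersections. We also write $\cA$ for their union. Let $M\cong A_2^4$ be their
span in $\Num(S)$, let $\overline M$ be its primitive closure, and put
\[
i(\cA)=[\overline M:M],\qquad G(\cA)=\pi_1(S\setminus\cA).
\]

\begin{lemm}[{cf.~\cite[Lem.~2.2]{RS}}]\label{lem:perp}
Either $i(\cA)=9$ and $M^\perp\cong U$, or $i(\cA)=3$ and $M^\perp\cong U(3)$.
\end{lemm}

\begin{proof}
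The lattice $M^\perp$ is even of signature $(1,1)$. Its discriminant group is
isomorphic to $A_{\overline M}$, a subquotient of $(\ZZ/3\ZZ)^4$ of order
$81/i(\cA)^2$. Being generated by two elements, it is trivial or
$(\ZZ/3\ZZ)^2$. Accordingly $M^\perp$ or $M^\perp(1/3)$ is even and unimodular,
hence isometric to $U$.
\end{proof}

Choose a basis $e,f$ of $M^\perp$ in the closure of the positive cone, with
$e^2=f^2=0$ and $e.f=n\in\{1,3\}$. For classes $C,C'$ put $a_j=C.F_j'$ and
$b_j=C.F_j''$, and define $a_j',b_j'$ likewise for $C'$. Projection to
$M^\perp\otimes\QQ$ and $M\otimes\QQ$ gives
\begin{equation}\label{eq:product}
C.C'=\frac{(C.e)(C'.f)+(C.f)(C'.e)}{n}
-\frac13\sum_{j=1}^4\bigl(2a_ja_j'+a_jb_j'+b_ja_j'+2b_jb_j'\bigr).
\end{equation}

\subsection{Topology of the complement}

A neighbourhood of a cusp, with its two curves removed, has fundamental group
$\ZZ/3\ZZ$. This group is generated by a meridian of either curve.

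\begin{lemm}\label{lem:forget}
Suppose that a smooth rational curve $C\notin\cA$ meets $\cA$ transversally in a
single point, which lies on the fourth cusp. Then $G(\cA)$ is the fundamental
group of the complement of the first three cusps.
\end{lemm}

\begin{proof}
A small circle in $C$ around this point is a meridian, and it bounds a disc in
$C\setminus\cA$. So both meridians of the fourth cusp are already trivial in
$G(\cA)$.
\end{proof}

\begin{lemm}[{cf.~\cite[Lem.~2]{Xiao}}]\label{lem:H1}
Let $X$ be an Enriques or K3 surface and $B\subset X$ a disjoint union of cusps.
Let $i$ be the index of the span of their components in its primitive closure in
$H^2(X,\ZZ)/\text{torsion}$. Then
\[
|H_1(X\setminus B,\ZZ)|=i\cdot|H_1(X,\ZZ)| .
\]
\end{lemm}

\begin{proof}
By duality, the cohomology sequence of the pair $(X,B)$ reads
\[
H^2(X)\to H^2(B)\to H_1(X\setminus B)\to H_1(X)\to 0 .
\]
Here $H^2(B)$ is the dual of the span. By unimodularity, the image of $H^2(X)$ is
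the dual of the primitive closure, which has index $i$.
\end{proof}

\section{Elliptic fibrations adapted to four cusps}\label{s:fib}

\subsection{Finding the fibration}

We call $\cA$ \emph{vertical} if its curves are fibre components of one elliptic
fibration on $S$.

\begin{prop}\label{prop:key}
For every set $\cA$ of four cusps on $S$ there is a vertical set $\cA^*$ of four
cusps on $S$ with $G(\cA^*)\cong G(\cA)$. It differs from $\cA$ in at most one
curve.
\end{prop}

\begin{proof}
If $e$ or $f$ is nef, then $\cA$ is vertical. So assume that there are
irreducible curves $C,C'$ with $C.e<0$ and $C'.f<0$. They do not belong to $\cA$,
and they are $(-2)$-curves by the Hodge index theorem.

Let $h$ be the orthogonal projection of an ample class to $M^\perp\otimes\QQ$. It
is the sum of that class and a positive combination of the curves in $\cA$. Hence
\begin{equation}\label{eq:h}
h^2>0,\quad\text{and $h$ is positive on every irreducible curve not in $\cA$.}
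\end{equation}
Write $h=\alpha e+\beta f$. By symmetry we may assume $\alpha\geq\beta>0$.

By \eqref{eq:product}, the equation $C^2=-2$ says
\begin{equation}\label{eq:three}
-\frac3n\,(C.e)(C.f)+w(C)=3,\qquad\text{where}\quad
w(C)=\sum_{j=1}^4(a_j^2+a_jb_j+b_j^2).
\end{equation}
The same holds for $C'$. From $C.h>0$ we get $C.f>-C.e\geq1$, so
\eqref{eq:three} forces $n=3$. As $U(3)$ has no roots, neither $C$ nor $C'$ lies
in $M^\perp$. Thus $w(C),w(C')\geq1$, and the only possibility for $C$ is
\[
(C.e,\,C.f)=(-1,2),\qquad w(C)=1 .
\]
Now $C.h>0$ means $\alpha<2\beta$, so $C'.h>0$ gives $2\,C'.e>-C'.f\geq 1$. This
leaves
\[
(C'.e,\,C'.f)=(k,-1),\qquad w(C')=3-k,\qquad k\in\{1,2\}.
\]
All of $a_j,b_j,a_j',b_j'$ are non-negative. Therefore $C$ meets $\cA$
transversally in a single point, say on $F_4'$. Likewise $C'$ meets exactly $3-k$
cusps, each transversally in a single point. Formula \eqref{eq:product} becomes
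\[
3\,C.C'=1+2k-2a_4'-b_4',\qquad (a_4',b_4')\in\{(0,0),(1,0),(0,1)\}.
\]

If $k=1$, divisibility by $3$ forces $(a_4',b_4')=(0,0)$ and $C.C'=1$. Then $C'$ is
the centre of a divisor of type $IV^*$, whose arms are $C+F_4'$ and the two cusps
met by $C'$. The curve $F_4''$ meets this divisor once, in the simple component
$F_4'$. This contradicts \eqref{eq:even}.

Hence $k=2$, which forces $(a_4',b_4')=(1,0)$ and $C.C'=1$. Then $C+C'+F_4'$ is a
divisor of Kodaira type, disjoint from the first three cusps. Replacing $F_4''$ by
$C$ therefore gives a vertical set $\cA^*$ of four cusps. Lemma \ref{lem:forget}
applies to $\cA$ with the curve $C$, and to $\cA^*$ with the curve $F_4''$. It
gives $G(\cA)\cong G(\cA^*)$.
\end{proof}

\subsection{The singular fibres}

\begin{lemm}\label{lem:fibres}
Let $\cA$ be vertical for a fibration $\varphi$. Then each fibre has exactly one
component not in $\cA$, and the singular fibres of $\varphi$ are
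\[
\text{(I)}\quad I_3,I_3,I_3,I_3,\qquad\text{or}\qquad
\text{(II)}\quad IV^*,I_3,I_1\ \text{ or }\ IV^*,IV .
\]
In a fibre of type $IV^*$, the component not in $\cA$ is the one of multiplicity
three. Conversely, a fibration of type (I) or (II) has four cusps in its fibres.
\end{lemm}

\begin{proof}
A fibre with $c$ components contributes $c-1$ to the rank of $H^\perp/\ZZ H$,
which is $8$. It contains at most $c-1$ of the eight curves, because $M$ is
definite. Hence it contains exactly $c-1$ of them.

Deleting one vertex from an extended Dynkin diagram leaves a sum of copies of
$A_2$ only for $\tilde A_2$, and for $\tilde E_6$ with its central vertex. So the
reducible fibres have diagrams $4\tilde A_2$ or $\tilde E_6+\tilde A_2$. The list
follows because the Euler numbers of the fibres add up to $12$. The converse is
clear from the diagrams.
\end{proof}

In type (I) we are free to choose the omitted components. The next lemma uses the
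choices made in \cite[Lem.~3.6, 3.7]{RS}.

\begin{lemm}\label{lem:both}
The fibres of a fibration of type (I) contain sets $\cA'$, $\cA''$ of four cusps
with $i(\cA')=9$ and $i(\cA'')=3$.
\end{lemm}

\begin{proof}
Choose $D\in\Num(S)$ with $D.H=1$. The degrees of $D$ on the three components of
an $I_3$ fibre add up to $1$ or $2$, so two of them agree modulo $3$. Take these
two components as $F_j',F_j''$. The vectors $(-2,1)$ and $(1,-2)$ span
$\{(a,b)\in\ZZ^2: a\equiv b \bmod 3\}$. Hence, after adding an integral
combination of $F_j'$ and $F_j''$, the class $D$ is orthogonal to both. Doing this
for all four fibres defines $\cA'$. Its orthogonal complement contains $D$ and $H$
with $D.H=1$, so $i(\cA')=9$ by Lemma \ref{lem:perp}.

Define $\cA''$ by replacing $F_4''$ with the third component of its fibre. Suppose
that $i(\cA'')=9$. Then some class $D'$ orthogonal to $\cA''$ has $D'.H=1$, and
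$\varepsilon=D'.F_4''$ is $1$ or $2$. The class $v=D'-D$ is orthogonal to $H$, so
its projection to the rational span of $D,H$ is isotropic. It has degree
$\varepsilon$ on $F_4''$ and degree zero on the other curves of $\cA'$. By
\eqref{eq:product}, $v^2=-2\varepsilon^2/3$, which is not an integer.
\end{proof}

\section{The fundamental groups}\label{s:groups}

\begin{prop}\label{prop:vertical}
Let $\cA$ be vertical for $\varphi$. In type (I), the group $G(\cA)$ is $\ZZ/6\ZZ$
if $i(\cA)=3$, and $(\ZZ/3\ZZ)^2\times\ZZ/2\ZZ$ if $i(\cA)=9$. In type (II) it is
$S_3\times\ZZ/3\ZZ$.
\end{prop}

\begin{proof}
We first recall the orbifold sequence of a fibration, as used for open K3
surfaces in \cite{CKO}. Let $\Sigma\subset\PP^1$ be the set of points with a
singular or multiple fibre. Over $\PP^1\setminus\Sigma$, the map $\varphi$ is a
torus bundle with fibre $E$. The group $G=G(\cA)$ is the quotient of the
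fundamental group of this bundle by the meridians of those components over
$\Sigma$ that are not in $\cA$. There is one such component over each
$t\in\Sigma$, say of multiplicity $m_t$. Its meridian maps to a conjugate of
$\gamma_t^{m_t}$, where $\gamma_t$ is a standard loop around $t$. So the image $K$
of $\pi_1(E)=\ZZ^2$ is an abelian normal subgroup of $G$, and
\[
G/K=\bigl\langle\, \gamma_t\ (t\in\Sigma)\ \big|\
\textstyle\prod_t\gamma_t=1,\ \gamma_t^{m_t}=1\,\bigr\rangle .
\]
The element $\gamma_t$ acts on $K$ through the local monodromy $\tau_t$. By Lemma
\ref{lem:fibres}, $m_t=2$ at the two double fibres, $m_t=3$ at a fibre of type
$IV^*$, and $m_t=1$ elsewhere. Moreover, Lemma \ref{lem:H1} gives
\begin{equation}\label{eq:ab}
|G^{\rm ab}|=2\,i(\cA)\in\{6,18\}.
\end{equation}

\emph{Type (I).} Here $G/K=\ZZ/2\ZZ$. The kernel of $G\to\pi_1(S)$ is generated by
conjugates of meridians of $\cA$. These have order dividing $3$, so they lie in
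$K$. As both subgroups have index two, the kernel equals $K$. Thus $K$ is killed
by $3$. Every $\tau_t$ is the identity modulo $3$, so $K$ is central. It follows
that $G\cong K\times\ZZ/2\ZZ$, and $|K|=i(\cA)$ by \eqref{eq:ab}.

\emph{Type (II).} Here $G/K$ is the triangle group of type $(2,2,3)$, which is
$S_3$. We claim that it acts on $K$ through an abelian quotient. If there is a
fibre of type $I_1$, then a neighbourhood of it avoids $\cA$, contains a smooth
fibre and has fundamental group $\ZZ$ (compare \cite[Ex.~2.1]{KZ}). So $K$ is
cyclic and has abelian automorphism group. If there is no such fibre, then both
double fibres have smooth support. The loops around them generate $G/K$ and have
trivial monodromy. This proves the claim.

The loop around the $IV^*$ fibre has order three in $S_3$, so it acts trivially
on $K$. Since $\det(\tau_t-1)=3$ for this fibre, we get $|K|\leq3$ and
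$|G|\leq18$. On the other hand, $G$ maps onto $S_3$, and onto $\ZZ/3\ZZ$ by
\eqref{eq:ab}. These two groups have no common non-trivial quotient. So $G$ maps
onto their product, which has order $18$.
\end{proof}

We obtain the following precise form of Theorem \ref{thm:groups}.

\begin{thm}\label{thm:precise}
Let $S$ be an Enriques surface.
\begin{enumerate}
\item[(a)] For every set $\cA$ of four cusps on $S$, the group $G(\cA)$ is one of
the three groups of Theorem \ref{thm:groups}. If it is abelian, then $S\in\Ft$.
Otherwise $S\in\Ff$.
\item[(b)] Every $S\in\Ff$ contains a set $\cA$ with
$G(\cA)\cong S_3\times\ZZ/3\ZZ$.
\item[(c)] Every $S\in\Ft$ contains sets $\cA'$, $\cA''$ with
$G(\cA')\cong(\ZZ/3\ZZ)^2\times\ZZ/2\ZZ$ and $G(\cA'')\cong\ZZ/6\ZZ$.
\end{enumerate}
In particular, all three groups occur.
\end{thm}

\begin{proof}
Combine Proposition \ref{prop:vertical} with Proposition \ref{prop:key} for (a),
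with Lemma \ref{lem:fibres} for (b), and with Lemma \ref{lem:both} for (c). Both
families are non-empty by \S\ref{ss:basics}.
\end{proof}

\section{Moduli}\label{s:moduli}

\subsection{Periods}\label{ss:periods}

Let $\pi:Y\to S$ be the K3 cover and $\psi$ its involution. The invariant part of
$\Lambda=H^2(Y,\ZZ)$ is $\pi^*\Num(S)$, and the anti-invariant part is
$\Lambda^-\cong U+U(2)+E_8(2)$. Following Allcock \cite{All}, we pass to the
rescaled dual lattice
\[
L=(\Lambda^-)^\vee(2)\cong U(2)+U+E_8 ,
\]
which has the same isometry group as $\Lambda^-$. For a lattice $T$ of signature
$(2,k)$ put
\[
\cD_T=\{[\omega]\in\PP(T\otimes\CC):\ \omega^2=0,\ \omega.\bar\omega>0\}.
\]
This manifold has dimension $k$. Its two components correspond to the two
orientations of positive planes.

We use the theorem of Horikawa \cite{Hor} in the form given in
\cite[Thms.~1.4, 1.14]{Nam}. The pair $(\Lambda,\psi)$ does not depend on $S$, up
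to isometry; an identification with a fixed copy is called a marking. The period
map is injective from isomorphism classes of Enriques surfaces to the
quasi-projective variety $\cD_L/\Or(L)$. A point of $\cD_L$ is the period of a
marked Enriques surface if and only if it is orthogonal to no root of $\Lambda^-$.

A $(-2)$-curve $F\subset S$ lifts to two disjoint curves $F^\pm\subset Y$. The
reflection $s_F$ of $\Num(S)$ lifts to the isometry $s_{F^+}s_{F^-}$ of $\Lambda$,
which commutes with $\psi$ and fixes the period. The projection
\[
r_F=\tfrac12(F^+-F^-)
\]
of $F^+$ to $\Lambda^-\otimes\QQ$ is a root of $L$, orthogonal to the period.
These vectors underlie Nikulin's root invariant \cite{Nik2}.

\subsection{The root lattice attached to four cusps}

The roots $r_F$ with $F\in\cA$ span a sublattice $M^-\cong A_2^4$ of $L$. Let
$R(\cA)$ be its primitive closure.

\begin{lemm}\label{lem:R}
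If $G(\cA)$ is abelian, then $R(\cA)=M^-\cong A_2^4$. Otherwise
$R(\cA)\cong A_2+E_6$.
\end{lemm}

\begin{proof}
Let $i_Y$ be the index of the span of the sixteen curves $F^\pm$ in its primitive
closure. Like $i(\cA)$ and $[R(\cA):M^-]$, it is a power of $3$, so it can be
computed after inverting $2$. Then $\Lambda$ and this span split into their
invariant and anti-invariant parts, whence
\[
i_Y=i(\cA)\cdot[R(\cA):M^-].
\]
The group $\pi_1(Y\setminus\pi^{-1}\cA)$ has index two in $G=G(\cA)$, so it is
abelian by Theorem \ref{thm:precise}(a). Lemma \ref{lem:H1} gives $i_Y=|G|/2$.
With \eqref{eq:ab} we find $[R(\cA):M^-]=|G|/|G^{\rm ab}|$. This is $1$ if $G$ is
abelian, and $3$ otherwise.

A non-zero isotropic element of $A_{M^-}=(\ZZ/3\ZZ)^4$ has exactly three non-zero
coordinates, so it is unique up to signs and permutations. Hence $A_2+E_6$ is the
only even overlattice of $A_2^4$ of index three.
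\end{proof}

\begin{lemm}\label{lem:unique}
Let $R_1,R_2\subset L$ be primitive sublattices, both isometric to $A_2+E_6$ or
both isometric to $A_2^4$. Then some isometry of $L$ maps $R_1$ to $R_2$, and maps
a given component of $\cD_{R_1^\perp}$ to a given component of $\cD_{R_2^\perp}$.
\end{lemm}

\begin{proof}
Let $R$ be one of the two sublattices. Its complement $T=R^\perp$ has signature
$(2,2)$. As $A_R$ is a $3$-group and $A_L$ is a $2$-group, $L$ is obtained from
$R+T$ by gluing along an anti-isometry from $A_R$ onto the $3$-part $A_{T,3}$ of
$A_T$, and
\[
q_T\cong q_{U(2)}\oplus(-q_R)
\]
(see \cite[\S1.5]{Nik}). We shall show that this determines $T$, and that
\begin{equation}\label{eq:onto}
\Or(T)\to\Or(A_{T,3})\times\{\pm1\}\quad\text{is surjective},
\end{equation}
where the sign records the action on the two components of $\cD_T$. The lemma
then follows. Indeed, choose isometries $R_1\to R_2$ and
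$R_1^\perp\to R_2^\perp$, and use \eqref{eq:onto} to adjust the second so that the
gluing maps and the components match.

Recall that an even lattice of signature $(2,2)$ whose discriminant group is
generated by two elements is determined by its discriminant form
\cite[Cor.~1.13.3]{Nik}.

If $R\cong A_2+E_6$, then $-q_R\cong(-q_{A_2})\oplus q_{A_2}\cong q_{U(3)}$. Hence
$T\cong U(2)+U(3)$. The four isometries of $q_{U(3)}$ lift to $U(3)$, and $-1$ on
the summand $U(2)$ exchanges the components. This proves \eqref{eq:onto}.

If $R\cong A_2^4$, then $A_{T,3}\cong(\ZZ/3\ZZ)^4$. So $T=T_0(3)$, where $T_0$ is
even with discriminant form $q_{U(2)}$. Hence $T_0\cong U+U(2)$. In coordinates
$x=(a,b,c,d)$, we have $x^2/2=Q(x)=ab+2cd$ on $T_0$. The group $\Or(A_{T,3})$ is the
orthogonal group of $Q$ modulo $3$, so it is generated by reflections in
anisotropic vectors.

Each of these reflections lifts to $T_0$. If $(a,b)\not\equiv(0,0)$, we may
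assume $a=1$ by symmetry, and change $b$ by a multiple of $3$ to get $Q(x)=\pm1$.
Otherwise we may take $x=(0,0,1,\pm1)$. In both cases the reflection in $x$ is
integral. Finally, the vectors $(0,0,1,-1)$ and $(3,3,1,-4)$ agree modulo $3$, and
have $Q=-2$ and $Q=1$ respectively. The product of their reflections acts
trivially on $A_{T,3}$ and exchanges the components. This proves
\eqref{eq:onto}.
\end{proof}

The two lattices $T$ are the counterparts in $L$ of the transcendental lattices
computed in \cite[Props.~5.10, 5.12]{RS}.

\subsection{Proof of Theorem \ref{thm:families}}

The first assertion follows from Proposition \ref{prop:key} and Lemma
\ref{lem:fibres}.

Let $\mathcal F$ be one of the two families. Fix $S_0\in\mathcal F$, and a set
$\cA_0$ of four cusps in the fibres of its defining fibration. We use the
cohomology of its K3 cover $Y_0$ as the fixed copy of $(\Lambda,\psi)$. Put
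$R=R(\cA_0)$ and $T=R^\perp\subset L$. By Proposition \ref{prop:vertical} and Lemma
\ref{lem:R}, we have $R\cong A_2^4$ for $\Ft$ and $R\cong A_2+E_6$ for $\Ff$.

Let $Z$ be the image of $\cD_T$ in $\cD_L/\Or(L)$. It is an algebraic surface,
being the image of an arithmetic quotient of $\cD_T$ under a finite morphism. By
Lemma \ref{lem:unique}, it is irreducible and does not depend on $(S_0,\cA_0)$. In
particular, $\mathcal F\subset Z$.

For a very general $\omega\in\cD_T$ we have $\omega^\perp\cap L=R$. This lattice
contains no primitive sublattice of rank $8$ other than itself. Hence the two
families give different surfaces $Z$.

It remains to show that $\mathcal F$ contains a dense Zariski open subset of $Z$.
The vectors $v\in T^\vee$ with $-4\leq v^2<0$ form finitely many orbits under the
stabilizer of $T$ in $\Or(L)$, since it acts through a subgroup of finite index in
$\Or(T)$. Their hyperplanes therefore cut out finitely many curves on $Z$. Let
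$\omega\in\cD_T$ be orthogonal to none of these vectors. We claim that $\omega$ is
the period of a member of $\mathcal F$.

Let $h\in\Lambda$ be the pull-back of a positive integral multiple of the class in
\eqref{eq:h} for $(S_0,\cA_0)$. Let $\Delta$ be the root system of type $8A_2$
generated by the sixteen curves over $\cA_0$. Then
\begin{equation}\label{eq:Delta}
\Delta\ \text{is the set of all roots of $\Lambda$ orthogonal to $h$ and $\omega$.}
\end{equation}
Indeed, $\Delta$ is orthogonal to $h$ and $T$. Conversely, let $r$ be a root
orthogonal to $h$ and $\omega$, and let $v\in T^\vee$ be its projection to
$T\otimes\QQ$. Since $v.\omega=0$, either $v=0$ or $v^2<0$. The orthogonal
complement of $T$ and $h$ in $\Lambda\otimes\QQ$ is negative definite and contains
$r-v$. So $v^2\geq-2$ in the form of $\Lambda$, which means $v^2\geq-4$ in the form
of $L$. By the choice of $\omega$, we get $v=0$. Thus $r$ is algebraic on $Y_0$,
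and $r$ or $-r$ is effective by Riemann--Roch. Now $r.h=0$ and \eqref{eq:h} give
$r\in\Delta$.

The involution $\psi$ exchanges the eight components of $\Delta$ in pairs, so
$\Delta$ does not meet $\Lambda^-$. As $\Lambda^-$ is orthogonal to $h$, it
follows from \eqref{eq:Delta} that no root of $\Lambda^-$ is orthogonal to
$\omega$. Hence $\omega$ is the period of a marked Enriques surface $S$, with K3
cover $Y$.

The class $h$ is invariant and has positive square. After changing the marking by
a sign and by lifts of reflections in $(-2)$-curves of $S$, we may assume that it
is nef on $Y$. By \eqref{eq:Delta} and Riemann--Roch, the irreducible curves on
$Y$ orthogonal to $h$ then form a basis of $\Delta$. They make up eight disjoint
cusps, exchanged in pairs by $\psi$. Their image is a set $\cA$ of four cusps on
$S$ with $R(\cA)=R$. By Lemma \ref{lem:R} and Theorem \ref{thm:precise}(a), we
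conclude that $S\in\mathcal F$. \qed

\begin{rem}\label{rem:reflections}
In \cite[Thm.~4.3(a)]{RS}, the group $S_3\times\ZZ/3\ZZ$ is obtained under the
following hypothesis: some product $p$ of reflections in $(-2)$-curves maps the
curves of $\cA$, modulo $H$, to fibre components of a fibration of type (II). This
version also follows from Lemma \ref{lem:R}.

The eight components form four cusps, so six of them are the arms of the $IV^*$
fibre $3\Theta_0+\sum_{j=1}^3(\Theta_j'+2\Theta_j'')$. Let $\Theta$ be one of these
six, with $p(F)\equiv\Theta$ modulo $H$, and let $\tilde p$ be the lift of $p$ to
$\Lambda$. The root $\tilde p(F^+)$ is algebraic and orthogonal to the fibre class
$\pi^*H$. By Riemann--Roch and Zariski's lemma, it is supported on a single fibre,
modulo $\pi^*H$. Its push-forward is $p(F)$, so it equals $\Theta^+$ or $\Theta^-$
modulo $\pi^*H$. Hence $\tilde p(r_F)=\pm r_\Theta$.

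The two lifts of the $IV^*$ fibre have the same class. Labelling their components
by $+$ and $-$ respectively, we get
\[
\sum_{j=1}^3\bigl(r_{\Theta_j'}+2r_{\Theta_j''}\bigr)=-3\,r_{\Theta_0}.
\]
So $M^-$ is not primitive in $L$, and $G(\cA)\cong S_3\times\ZZ/3\ZZ$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{All} Allcock, D.: \emph{The period lattice for Enriques surfaces},
Math. Ann. {\bf 317} (2000), 483--488.

\bibitem{BHPV} Barth, W., Hulek, K., Peters, C., Van de Ven, A.:
\emph{Compact complex surfaces}, second edition, Springer (2004).

\bibitem{CKO} Catanese, F., Keum, J., Oguiso, K.: \emph{Some remarks on the
universal cover of an open K3 surface}, Math. Ann. {\bf 325} (2003), 279--286.

\bibitem{FM} Friedman, R., Morgan, J.~W.: \emph{Smooth four-manifolds and complex
surfaces}, Springer (1994).

\bibitem{Hor} Horikawa, E.: \emph{On the periods of Enriques surfaces I, II},
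Math. Ann. {\bf 234} (1978), 73--88; {\bf 235} (1978), 217--246.

\bibitem{KZ} Keum, J., Zhang, D.-Q.: \emph{Fundamental groups of open K3 surfaces,
Enriques surfaces and Fano 3-folds}, J. Pure Appl. Algebra {\bf 170} (2002),
67--91.

\bibitem{MP} Miranda, R., Persson, U.: \emph{On extremal rational elliptic
surfaces}, Math. Z. {\bf 193} (1986), 537--558.

\bibitem{Nam} Namikawa, Y.: \emph{Periods of Enriques surfaces},
Math. Ann. {\bf 270} (1985), 201--222.

\bibitem{Nik} Nikulin, V.~V.: \emph{Integral symmetric bilinear forms and some of
their applications}, Math. USSR Izv. {\bf 14} (1980), 103--167.

\bibitem{Nik2} Nikulin, V.~V.: \emph{On a description of the automorphism groups
of Enriques surfaces}, Soviet Math. Dokl. {\bf 30} (1984), 282--285.

\bibitem{RS} Rams, S., Sch\"utt, M.: \emph{On Enriques surfaces with four cusps},
Publ. Res. Inst. Math. Sci. {\bf 54} (2018), 433--468. Numbering as in
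arXiv:1404.3924, version of May 2017.

\bibitem{Sch} Sch\"utt, M.: \emph{Divisibilities among nodal curves},
Math. Res. Lett. {\bf 25} (2018), 1359--1368.

\bibitem{Shi} Shimada, I.: \emph{Rational double points on Enriques surfaces},
arXiv:1710.01461.

\bibitem{Xiao} Xiao, G.: \emph{Galois covers between K3 surfaces},
Ann. Inst. Fourier {\bf 46} (1996), 73--88.

\end{thebibliography}

\end{document}
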